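# Calabi–Yau PBW deformations and their superpotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karmazyn [K] proved that a PBW deformation of a Koszul, Calabi–Yau path algebra with relations is Calabi–Yau if its relations come from an inhomogeneous superpotential and have no linear terms. We determine all the Calabi–Yau PBW deformations of an arbitrary graded Calabi–Yau path algebra with relations. No Koszul, Noetherian or domain hypothesis is made.

A deformation is Calabi–Yau exactly when the subleading terms of its relations satisfy one linear equation for each loop of the quiver. In dimension at least three, this happens exactly when it is defined by an inhomogeneous superpotential on a graded quiver. The necessity of these conditions is proved using cyclic homology in characteristic $p$.

As an application we write the equations explicitly for $N$-Koszul algebras, and remove the restriction on linear terms from Karmazyn's theorem.

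## 1. Introduction

### 1.1. Introduction

Let $Q$ be a finite connected quiver, and let $A=\mathbb CQ/I$, where $I$ is homogeneous for path length and lies in lengths at least two. An algebra $\mathcal A=\mathbb CQ/J$ is a *PBW deformation* of $A$ if the leading homogeneous parts of the elements of $J$ span $I$, so that $\operatorname{gr}\mathcal A=A$. Suppose that $A$ is Calabi–Yau of dimension $d\ge2$ ($d$-CY). We ask which PBW deformations are $d$-CY, and whether these all come from superpotentials.

For Koszul $A$, the relations are higher derivatives of a superpotential $\Phi_d$ [BSW]. Karmazyn characterises the deformations obtained by replacing $\Phi_d$ with $\Phi_d+\phi_{d-1}+\phi_{d-2}$, which he calls zeroPBW [K, Theorem 3.1.1]. He proves that they are CY when $\phi_{d-1}=0$ [K, Theorem 3.2.1].

For $d=3$, Berger and Taillefer show that the zeroPBW deformations are those given by potentials, and that these are CY [BT, Theorems 3.1, 3.2, 3.6]. The converse, that CY implies zeroPBW, appears in the summary [K, Theorem 3.2.3] but is not part of those three theorems.

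More is known when $Q$ has one vertex.

- Wu and Zhu [WZ] give a criterion for Noetherian Koszul $A$.
- He, Van Oystaeyen and Zhang [HVZ] compute the Nakayama automorphism for Koszul $A$ and for $d=3$. This gives a sufficient condition, which they prove necessary if $A$ is a domain or $\mathcal A$ is augmented. Under the same hypotheses they show that 3-CY deformations come from potentials.
- Shen and Lu [SL, Section 2] drop the Koszul hypothesis. They show that $\mathcal A$ is CY if its homogenisation is, and prove the converse when $A$ is a domain.

The converse is difficult because a Nakayama automorphism is defined only up to inner automorphisms, and the units of $\mathcal A$ are hard to control when $A$ has zero divisors. We show that no unit can conjugate one linear combination of loops and constants at a vertex to a different one. This yields a criterion valid for every $A$.

### 1.2. Main results

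1) A necessary and sufficient condition for the CY property. To each PBW deformation we attach a scalar $\lambda_a$ for every loop $a$ of $Q$ (Definition 3.1.1). These scalars are linear functions of the subleading terms of the relations, and do not depend on the lower terms.

**Theorem** (Theorem 3.1.4). *Let $A$ be $d$-CY. A PBW deformation of $A$ is $d$-CY if and only if $\lambda_a=0$ for every loop $a$.*

2) A description of all CY deformations by superpotentials. The superpotentials of [K] do not suffice for this (Example 4.1.3). We use superpotentials on a graded quiver containing $Q$, as in [Gi] and [VdB]. The algebra $A$ is the Jacobian algebra $\mathcal J(\Psi_\ell)$ of such a superpotential, homogeneous of some weight $\ell$.

**Theorem** (Theorem 3.2.1). *Let $A$ be $d$-CY with $d\ge3$. The $d$-CY PBW deformations of $A$ are exactly the algebras $\mathcal J(\Psi)$ defined by integrable superpotentials $\Psi=\Psi_\ell+\Psi_{\ell-1}+\dots+\Psi_1$.*

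For $d=3$ this is the converse of the Berger–Taillefer theorem, for every quiver.

3) An explicit form of the criterion for $N$-Koszul algebras (Theorem 4.1.1), with the following consequence.

**Corollary** (Corollary 4.1.2). *Every zeroPBW deformation of an $N$-Koszul, $d$-CY algebra with $d\ge3$ is $d$-CY.*

### 1.3. Contents

Section 2 collects what we need on superpotentials, minimal models, CY algebras and Hochschild homology. Section 3 proves the two main theorems. Section 4 applies them to $N$-Koszul algebras. The Appendix proves the result on conjugation, which does not use the CY property.

## 2. Preliminaries

### 2.1. Graded quivers and superpotentials

Let $S$ be the span of the vertex idempotents $e_i$, and $V$ the span of the arrows, so that $\mathbb CQ=T_SV$.

A *graded quiver* is a finite quiver on the same vertices in which every arrow $y$ has a *degree* $|y|\ge0$ and a *weight* $\operatorname{wt}y\ge1$. Arrows of $Q$ have degree $0$ and weight $1$. A path thus has a degree, a weight and a length. We write $(-)_i$ for the part of degree $i$, $(-)_{(w)}$ for the part of weight $w$, and $F_w$ for the part of weight at most $w$. Commutators are graded, and derivations vanish on $S$.

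For an arrow $y$, the left derivative $\delta_y$ sends a path $yq$ to $q$ and kills all other paths. On closed paths we define the rotation
$$\tau(yq)=(-1)^{|y||q|}qy .$$

**Definition 2.1.1.** Let $d\ge3$. Let $U$ be the span of the arrows of a graded quiver in degrees $0,\dots,d-2$, with $U_0=V$. Fix a combination of closed paths of length two,
$$\omega=\sum_y y\,y^*,$$
of degree $d-2$ and weight $\ell$. Here $y$ runs over the arrows. We require that the $y^*$ form a basis of $U$ and that $\tau\omega=-\omega$.

A *superpotential* is a combination $\Psi\in T_SU$ of nontrivial closed paths of degree $d-3$ with $\tau\Psi=\Psi$. Its *Jacobian algebra* is
$$\mathcal J(\Psi)=\mathbb CQ/(\delta_y\Psi:\ |y|=d-3).$$
Adjoin a loop $z_i$ of degree $d-1$ and weight $\ell$ at each vertex, and put $z=\sum z_i$. Let $\Gamma(\Psi)$ be the resulting path algebra with the derivation
$$\partial y^*=(-1)^{|y|}\delta_y\Psi,\qquad \partial z=\omega .$$
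We call $\Psi$ *integrable* if $\partial^2=0$. Then $\Gamma(\Psi)$ is a Ginzburg dg algebra, and $H_0\Gamma(\Psi)=\mathcal J(\Psi)$.

Since $\tau\omega=-\omega$, every derivation $\eta$ of $T_SU$ of degree $|\eta|$ satisfies
$$\eta(\omega)=\sum_y(-1)^{|\eta||y|}\,[y,\eta(y^*)].\tag{1}$$
In particular $\partial^2z=(1-\tau)\Psi=0$. For $d=3$, a superpotential is therefore just a cyclically invariant element of $\mathbb CQ$ without constant term, and it is automatically integrable. In general integrability is the usual master equation, a finite system of quadratic equations in the coefficients of $\Psi$.

### 2.2. Minimal models and PBW deformations

Assume that $\operatorname{Tor}^A(S,S)$ is finite dimensional, as it is when $A$ is CY. We use the standard *minimal model* of $A$; see [LPWZ] and [VdB]. It is a weight-preserving quasi-isomorphism
$$(\Gamma=T_SM,\ \partial_0)\longrightarrow A$$
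from the dg path algebra of a graded quiver, with the following properties:

- $M_0=V$, and $M_i\cong\operatorname{Tor}^A_{i+1}(S,S)$ lies in weights at least $i+1$;
- $\partial_0M$ lies in lengths at least two;
- the length two part of $\partial_0$ is, up to signs, the transpose of the Yoneda product on $\operatorname{Ext}_A(S,S)$.

All our filtrations are exhaustive and bounded below. So if the associated graded of a complex is exact at some place, each $F_w$ is exact there. If the associated graded has homology in only one degree, the same holds for the complex, and $\operatorname{gr}H=H\operatorname{gr}$.

**Lemma 2.2.1.** *The PBW deformations of $A$ are the algebras $H_0(\Gamma,\partial)$, where $\partial=\partial_0+\partial_1+\cdots$ is a differential and $\partial_j$ lowers weight by $j$. For every such $\partial$ the higher homology vanishes.*

*Proof.* Given $\partial$, the assertions follow from the preceding remarks.

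Conversely, let $\mathcal A=\mathbb CQ/J$ be a PBW deformation. For each arrow $m$ of degree one, choose $\partial m\in J$ with the same endpoints and with leading part $\partial_0m$. Suppose that $\partial$ has been defined in degrees at most $i$, with $\partial^2=0$. Then
$$F_w\Gamma_i\to F_w\Gamma_{i-1}\to F_w\Gamma_{i-2}$$
is exact, where $\Gamma_{-1}=\mathcal A$. If $m$ has degree $i+1$ and weight $w$, then $\partial\partial_0m$ is a cycle in $F_{w-1}\Gamma_{i-1}$. It therefore equals $\partial\gamma$ for some $\gamma\in F_{w-1}\Gamma_i$ with the same endpoints as $m$. Put $\partial m=\partial_0m-\gamma$. ∎

Fix such a $\partial$. Let $\Omega^1\cong\Gamma\otimes_SM\otimes_S\Gamma$ be the kernel of the multiplication $\Gamma\otimes_S\Gamma\to\Gamma$, and write $\mathrm d\gamma=\gamma\otimes1-1\otimes\gamma$. The cone $\mathbf P$ of $\Omega^1\to\Gamma\otimes_S\Gamma$ is a cofibrant bimodule resolution of $\Gamma$. Hence $\mathcal P=\mathcal A\otimes_\Gamma\mathbf P\otimes_\Gamma\mathcal A$ is a finite projective bimodule resolution of $\mathcal A$, with
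$$\mathcal P_0=\mathcal A\otimes_S\mathcal A,\qquad \mathcal P_i=\mathcal A\otimes_SM_{i-1}\otimes_S\mathcal A .$$
Up to an overall sign, its differential on $m\in M_i$, $i\ge1$, is the sum of the terms $q\otimes m'\otimes q'$ over all factorisations $qm'q'$ of paths in $\partial m$ with $m'$ an arrow of degree $i-1$. The complex $P=\operatorname{gr}\mathcal P$ is the minimal graded bimodule resolution of $A$.

### 2.3. Calabi–Yau algebras

An algebra $B$ is *$d$-CY* if it has a finite resolution by finitely generated projective bimodules and $\operatorname{RHom}_{B^e}(B,B^e)[d]\cong B$. The isomorphism is not required to respect any grading or filtration.

**Lemma 2.3.1.** *Let $A$ be $d$-CY. Then $M_i=0$ for $i\ge d$, and there is an integer $\ell$ with the following properties.*

1. *$M_{d-1}$ has a basis of loops $z_i$ of weight $\ell$, one at each vertex. $M_{d-2}$ has a basis $\{a^*\}_{a\in Q_1}$ of weight $\ell-1$, with $a^*$ opposite to $a$. The last differential of $P$ sends $z=\sum z_i$ to*
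$$\sum_a(a\otimes a^*\otimes1-1\otimes a^*\otimes a).$$
2. *Let $U=M_{\le d-2}$. The length two part of $\partial_0z$ is $\sum_yyy^*$, where $y$ runs over the arrows of $U$ and the $y^*$ form a basis of $U$.*

*Proof.* The graded bimodule $\operatorname{Ext}^d_{A^e}(A,A^e)$ has a central free generator $g$. Its homogeneous components are central, so they have the form $c_jg$ with $c_j$ central and $\sum c_j=1$. The weight zero parts of the $c_j$ are scalars, since $Q$ is connected, and one of them is nonzero. The corresponding $c_jg$ generates by graded Nakayama, so $c_j$ is a unit. Thus $g$ may be taken homogeneous, of weight $-\ell$ say.

By uniqueness of minimal resolutions, $P$ is isomorphic to its dual, shifted by $d$ in degree and by $\ell$ in weight. Dualising $P_1\to P_0$ gives the vanishing statement and (1).

CY duality [Ke2, Lemma 4.1] says that the Yoneda pairings
$$e_j\operatorname{Ext}^i_A(S,S)e_k\times e_k\operatorname{Ext}^{d-i}_A(S,S)e_j\to e_j\operatorname{Ext}^d_A(S,S)e_j=\mathbb C$$
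are perfect. This gives (2). ∎

### 2.4. Hochschild homology

The complex $X=\Gamma\otimes_{\Gamma^e}\mathbf P$ computes Hochschild homology. It is the cone of
$$b:X^1=\Omega^1/[\Gamma,\Omega^1]\longrightarrow X^0=\Gamma/[S,\Gamma],\qquad b(\mathrm d\gamma\cdot\gamma')=[\gamma,\gamma'].$$
The map $X\to\mathcal A\otimes_{\mathcal A^e}\mathcal P$ is a quasi-isomorphism on associated gradeds, and hence on each $F_w$.

Put $\Gamma_\natural=\Gamma/(S+[\Gamma,\Gamma])$, and let $B:\Gamma_\natural\to X^1$ be induced by $\mathrm d$. On closed paths of length $n\ge1$ we have $b=1-\tau$ and $B=1+\tau+\dots+\tau^{n-1}$. So in characteristic zero the sequence of complexes
$$0\to\Gamma_\natural\xrightarrow{B}X^1\xrightarrow{b}X^0\to\Gamma/[\Gamma,\Gamma]\to0\tag{2}$$
is exact on each $F_w$.

The next lemma is a form of Goodwillie's theorem on graded algebras [Go].

**Lemma 2.4.1.** *The map $B$ induces injections $H_j(\Gamma_\natural,\partial_0)\to HH_{j+1}(A)$. If $A$ is $d$-CY, then $H_d(F_w\Gamma_\natural,\partial)=0$ for all $w$.*

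*Proof.* The derivation $\gamma\mapsto(\operatorname{wt}\gamma)\gamma$ commutes with $\partial_0$, so it induces a chain map $X^1\to\Gamma_\natural$ for $\partial_0$. The composite
$$\Gamma_\natural[1]\xrightarrow{B}X\to X^1[1]\to\Gamma_\natural[1]$$
is multiplication by the weight, which is invertible. This proves the first claim. The second follows by passing to associated gradeds, since $HH_{d+1}(A)=0$. ∎

## 3. Main results

In this section $A$ is $d$-CY and $\mathcal A=H_0(\Gamma,\partial)$ is a PBW deformation.

### 3.1. The CY property of deformations

The differential $\partial_0$ identifies $M_1$ with a minimal space of relations $R\subset I$. Let $\theta:R\to A$ be the map induced by $-\partial_1$. Thus a relation $r$ of length $w$ deforms to $r-\theta(r)$ plus terms of length at most $w-2$. The class $\theta(r)\in A_{(w-1)}$ depends only on $J$, and we call $\theta$ the *subleading part* of the deformation.

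**Definition 3.1.1.** Let $D:M\to M$ be the length one part of $\partial_1$. As $Dz$ commutes with $S$, we may write
$$Dz=\sum_{a\text{ a loop}}\lambda_a\,a^*,\qquad\lambda_a\in\mathbb C .$$
Define $\lambda:V\to S$ by $\lambda(a)=\lambda_ae_i$ for a loop $a$ at $i$, and $\lambda(a)=0$ for the other arrows.

**Lemma 3.1.2.** *The map $D$, and hence $\lambda$, is a linear function of $\theta$.*

*Proof.* Consider the vector space of derivations $\eta$ of degree $-1$ and weight $-1$ that anticommute with $\partial_0$. It contains $\partial_1$, and both $D$ and $\theta$ are defined linearly on it. So it suffices to show that $\theta=0$ implies $D=0$.

Suppose that $\eta(M_1)\subset I$. We construct a derivation $\sigma$ of degree zero with $\sigma(V)=0$ and $\eta=\partial_0\sigma-\sigma\partial_0$. Inductively, we must solve
$$\partial_0\sigma(m)=\eta(m)+\sigma\partial_0m .$$
The right side lies in $I$ if $|m|=1$, and is a cycle of positive degree if $|m|>1$. In both cases it is a boundary, so $\sigma$ exists. Since $\sigma$ does not decrease length and $\partial_0$ increases it, $\eta(M)$ has no part of length one. ∎

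For one vertex, versions of the following computation appear in [Y], [WZ], [HVZ] and [SL].

**Proposition 3.1.3.** *We have $\operatorname{Ext}^i_{\mathcal A^e}(\mathcal A,\mathcal A^e)=0$ for $i\ne d$. The bimodule $\operatorname{Ext}^d_{\mathcal A^e}(\mathcal A,\mathcal A^e)$ is freely generated on each side by an element $g$ that commutes with $S$ and satisfies*
$$ag=g\,(a+\lambda(a))\qquad(a\in Q_1).$$
*Thus $a\mapsto a+\lambda(a)$ is a Nakayama automorphism of $\mathcal A$.*

*Proof.* The associated graded of $\operatorname{Hom}_{\mathcal A^e}(\mathcal P,\mathcal A^e)$ is $\operatorname{Hom}_{A^e}(P,A^e)$. This gives the vanishing. Let $g$ be the class of the map $z_i\mapsto e_i\otimes e_i$. Its symbol freely generates $\operatorname{Ext}^d_{A^e}(A,A^e)$ on each side, so $g$ is a free generator on each side.

Since $M_{d-2}$ has weight $\ell-1$, the only part of $(\partial-\partial_0)z$ involving $M_{d-2}$ is $Dz$. The last differential of $\mathcal P$ is therefore
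$$z\longmapsto\sum_a\big((a+\lambda(a))\otimes a^*\otimes1-1\otimes a^*\otimes a\big).$$
In the cokernel of its dual, the functional dual to $a^*$ gives the relation $g(a+\lambda(a))-ag=0$. ∎

**Theorem 3.1.4.** *The PBW deformation $\mathcal A$ is $d$-CY if and only if $\lambda=0$.*

*Proof.* If $\lambda=0$, then $g$ is a central free generator, so $\mathcal A$ is $d$-CY.

Conversely, suppose that $\mathcal A$ is $d$-CY. Then there is a central free generator, which has the form $ug$ for a unit $u\in\mathcal A$. Its centrality says that $u$ commutes with $S$ and that $au=u(a+\lambda(a))$ for every arrow $a$.

If $a$ is a loop at $i$, then $a$ and $a+\lambda_ae_i$ are therefore conjugate by the unit $e_iu$ of $e_i\mathcal Ae_i$. Theorem A.1 of the Appendix gives $\lambda_a=0$. ∎

**Corollary 3.1.5.** *If two PBW deformations have the same subleading part and one is $d$-CY, so is the other. Every PBW deformation with $\theta=0$ is $d$-CY. If $Q$ has no loops, every PBW deformation is $d$-CY.* ∎

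### 3.2. Superpotentials for CY deformations

For $d=2$, Theorem 3.1.4 says that the CY deformations are those obtained by adding constants to the relations. We now assume $d\ge3$.

Part (1) of the next theorem is the graded form of Van den Bergh's theorem [VdB], and goes back to Bocklandt [Bo] for $d=3$. We adapt Van den Bergh's method of normalising $\partial z$ to the filtered setting, which proves both parts at once.

**Theorem 3.2.1.** *Let $A$ be $d$-CY with $d\ge3$.*

1. *$A$ has a minimal model $\Gamma(\Psi_\ell)$, where $\Psi_\ell$ is an integrable superpotential of weight $\ell$.*
2. *Fix such a model. The $d$-CY PBW deformations of $A$ are exactly the algebras $\mathcal J(\Psi)$, where $\Psi$ is an integrable superpotential with $\Psi-\Psi_\ell\in F_{\ell-1}$. For each such $\Psi$, the map $\Gamma(\Psi)\to\mathcal J(\Psi)$ is a quasi-isomorphism.*

*Proof.* Let $\Psi$ be as in (2). By Lemma 2.2.1, $\mathcal J(\Psi)$ is a PBW deformation resolved by $\Gamma(\Psi)$. As $\partial z=\omega$, we have $\lambda=0$, so $\mathcal J(\Psi)$ is $d$-CY.

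For the remaining assertions we start with a differential $\partial$ having $\lambda=0$. We bring it to the form of Definition 2.1.1 by automorphisms of $\Gamma$ that fix $\mathbb CQ$. There are two cases.

- **(a)** $\partial=\partial_0$ is any minimal model. The automorphisms will preserve weight. This proves (1).
- **(b)** $(\Gamma,\partial_0)=\Gamma(\Psi_\ell)$, and $\partial$ defines a $d$-CY deformation, so that $\lambda=0$ by Theorem 3.1.4. The automorphisms will induce the identity on $\operatorname{gr}\Gamma$. This proves (2).

*Step 1: we arrange that $\partial z$ is a sum of commutators.* Since $\lambda=0$, the element $z$ is a cycle in
$$F_\ell(\mathcal A\otimes_{\mathcal A^e}\mathcal P)_d=M_{d-1}.$$
Lift it to a cycle $(\alpha,\beta)\in F_\ell X^1_{d-1}\oplus F_\ell X^0_d$. The image of $\beta$ in $F_\ell\Gamma_\natural$ is a cycle of degree $d$, and so a boundary by Lemma 2.4.1. By the exact sequence (2), we may subtract a boundary in $F_\ell X$ to make $\beta=0$.

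Then $b\alpha=0$, so $\alpha=B\zeta$ for a cycle $\zeta\in F_\ell\Gamma_\natural$. The only paths of weight at most $\ell$ containing some $z_i$ are the $z_i$ themselves. Hence $\zeta=z+f$, where $f\in F_\ell T_SU$ is a combination of closed paths. These have length at least two, since they have degree $d-1$.

In case (a), all choices can be made homogeneous of weight $\ell$.

In case (b), $z$ is a $\partial_0$-cycle in $\Gamma_\natural$, and hence so is the weight $\ell$ part of $f$. This part maps to zero in $HH_d(A)_{(\ell)}\subset M_{d-1}$. By Lemma 2.4.1 it equals $\partial_0\gamma$ in $\Gamma_\natural$, for some $\gamma$ of weight $\ell$. Replacing $\zeta$ by $\zeta-\partial\gamma$, we may assume that $f\in F_{\ell-1}$.

Now take the $e_i(z+f)$ as the new generators $z_i$. Since $\partial z$ has degree $d-2>0$ and vanishes in $\Gamma_\natural$, it lies in the image of $1-\tau$ on the closed paths of $T_SU$. Its part $\omega$ of weight $\ell$ and length two has not changed. So $\tau\omega=-\omega$, and by Lemma 2.3.1(2), $\omega$ satisfies the requirements of Definition 2.1.1.

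*Step 2: we arrange that $\partial z=\omega$.* Define the *excess* of a path to be its weight minus its length. It is additive and nonnegative, and $\omega$ has excess $\ell-2$.

Write $\partial z=\omega+\varepsilon$. The image of $1-\tau$ is zero in length one, so all paths in $\varepsilon$ have excess at most $\ell-2-j$ for some $j\ge1$. Write
$$\varepsilon=\sum_y[y,g_y],$$
where the $yg_y$ are closed and obey the same bounds on weight and excess as $\varepsilon$. Then $g_y$ has the degree and endpoints of $y^*$. Its weight is at most that of $y^*$, and its excess is smaller by at least $j$.

The substitution $y^*\mapsto y^*-g_y$, $z\mapsto z$ is thus unipotent on each finite dimensional space $F_w\Gamma$, so it is an automorphism. It fixes $V$, which has excess zero. By formula (1), it sends $\omega+\varepsilon$ to $\omega+\varepsilon'$, where $\varepsilon'$ has excess at most $\ell-2-2j$. Moreover $\varepsilon'$ is again a sum of commutators, commuting with $S$.

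We conjugate $\partial$ by this automorphism and repeat. After finitely many steps $\varepsilon=0$. In case (a) every $\varepsilon$ has weight $\ell$, and in case (b) every $\varepsilon$ lies in $F_{\ell-1}$. So the automorphisms have the promised form.

*Step 3: we define the superpotential.* Put
$$\Psi=\sum_y(-1)^{|y|}\,y\,\partial y^* .$$
It lies in $T_SU$ for degree reasons, and $\partial y^*=(-1)^{|y|}\delta_y\Psi$. By formula (1),
$$(1-\tau)\Psi=\partial\omega=\partial^2z=0 .$$
Hence $\Psi$ is an integrable superpotential and $(\Gamma,\partial)=\Gamma(\Psi)$. In case (a) it is homogeneous. In case (b) its part of weight $\ell$ is $\Psi_\ell$, because $\partial_0$ has not changed. The ideal $J=\partial\Gamma_1$ has not changed either, so $\mathcal A=\mathcal J(\Psi)$. ∎

**Corollary 3.2.2.** *A PBW deformation of a 3-CY algebra $A$ is 3-CY if and only if it is obtained by adding terms of lower length to the potential of $A$.* ∎

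## 4. Application: $N$-Koszul algebras

### 4.1. An explicit criterion

Let $A$ be $d$-CY and $N$-Koszul, with relations $R\subset V^{\otimes N}$. Tensor products in this section are over $S$. Put
$$K_1=V,\qquad K_w=\bigcap_iV^{\otimes i}\otimes R\otimes V^{\otimes(w-N-i)}\quad(w\ge N),$$
and set $n_{2j}=jN$ and $n_{2j+1}=jN+1$. The $N$-Koszul property gives $M_{i-1}=K_{n_i}$. By Lemma 2.3.1 we have $n_d=n_{d-1}+1$, so $N=2$ or $d$ is odd.

A PBW deformation has relations $r-\theta_{N-1}(r)-\dots-\theta_0(r)$, with $\theta_j:R\to V^{\otimes j}$. Following [K], it is *zeroPBW* if the map
$$\psi=1\otimes\theta_{N-1}-\theta_{N-1}\otimes1:K_{N+1}\to V^{\otimes N}$$
vanishes. Let $\Phi$ be any generator of the $S$-bimodule $K_{n_d}$. For $N=2$ we may take the superpotential $\Phi_d$ of [BSW, Theorem 6.2].

**Theorem 4.1.1.** *Let $\mathcal A$ be a PBW deformation of $A$.*

1. *If $N=2$, then $\mathcal A$ is $d$-CY if and only if*
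$$\sum_{i=0}^{d-2}(-1)^i\big(1^{\otimes i}\otimes\theta_1\otimes1^{\otimes(d-2-i)}\big)\Phi=0 .$$
2. *If $d=2m+1$, then $\mathcal A$ is $d$-CY if and only if*
$$\sum_{j=0}^{m-1}\big(1^{\otimes jN}\otimes\psi\otimes1^{\otimes(m-1-j)N}\big)\Phi=0 .$$

The equation in (1) is the one found in [WZ] for Noetherian algebras with one vertex.

*Proof.* The Yoneda product of an $N$-Koszul algebra is computed in [GMMZ, Theorem 9.1] and [BM, Proposition 3.1]. In terms of the minimal model it says the following. The map $\partial_0$ is the inclusion on $M_1=R$. Whenever $n_{i+j}=n_i+n_j$, its component $K_{n_{i+j}}\to K_{n_i}\otimes K_{n_j}$ is $(-1)^{i-1}$ times the inclusion.

Write $D_i$ for the restriction of $D$ to $K_{n_i}$. On $R$ we have $\partial_1=-\theta_{N-1}$, so $D_2=-\theta_1$ when $N=2$. On $K_{N+1}$ we have $\partial_1=D_3$, for reasons of weight. Evaluating $\partial_0\partial_1+\partial_1\partial_0=0$ there gives $D_3=\psi$.

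Now let $i\ge4$, with $i$ odd or $N=2$. Evaluate the same identity on $K_{n_i}$, and take the component in $K_{n_2}\otimes K_{n_{i-3}}$. Since $\partial_1$ does not decrease length, we obtain
$$-D_i+D_3\otimes1^{\otimes n_{i-3}}+1^{\otimes N}\otimes D_{i-2}=0 .$$
In the last term, the sign from $\partial_0$ cancels the sign from moving $\partial_1$ past $M_1$.

By induction, $D_d\Phi$ is minus the sum in (1) when $N=2$, and is the sum in (2) when $d$ is odd. Now apply Theorem 3.1.4. ∎

**Corollary 4.1.2.** *If $d\ge3$, every zeroPBW deformation of $A$ is $d$-CY. In particular, the hypothesis $\phi_{d-1}=0$ can be removed from [K, Theorem 3.2.1].*

*Proof.* For odd $d$ this is immediate from Theorem 4.1.1(2).

Let $d$ be even, so that $N=2$. As $\psi=0$, the element $\phi=(1^{\otimes i}\otimes\theta_1\otimes1^{\otimes(d-2-i)})\Phi_d$ does not depend on $i$. Comparing $i=0$ with $i=1$ and using $\tau\Phi_d=-\Phi_d$ gives $\tau\phi=-\phi$. But $\phi$ has odd length, so $\phi=0$, as in [K, Remark 3.1.2]. Theorem 4.1.1(1) now applies. ∎

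For $d=2$ there is nothing to remove, since the superpotential condition of [K] forces $\phi_1=0$.

**Example 4.1.3.** Let $\mathfrak g$ be a Lie algebra of dimension $d$, and view its enveloping algebra as a PBW deformation of the polynomial ring. The map in Theorem 4.1.1(1) is a nonzero multiple of the Chevalley–Eilenberg boundary $\Lambda^d\mathfrak g\to\Lambda^{d-1}\mathfrak g$. So the criterion is the familiar one, that $\mathfrak g$ be unimodular [Y].

For $\mathfrak g=\mathfrak{gl}_2$ we obtain a 4-CY deformation with $\theta_1\ne0$. It is not zeroPBW, by [K, Remark 3.1.2]. Hence Theorem 3.2.1 would be false if only the superpotentials of [K] were allowed.

## Appendix A. Conjugate elements of weight at most one

Here $A=\mathbb CQ/I$ need not be CY.

**Theorem A.1.** *Suppose that $\operatorname{Tor}^A(S,S)$ is finite dimensional. Let $\mathcal A$ be a PBW deformation of $A$, let $e$ be a vertex idempotent, and let $x,x'\in e(S\oplus V)e$. If $x'u=ux$ for a unit $u$ of $e\mathcal Ae$, then $x=x'$.*

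The finiteness hypothesis is needed. The algebra generated by $x$ and $u^{\pm1}$ with $ux=(x+1)u$ is a PBW deformation of $\mathbb C[x,u,v]/(uv)$.

The idea is that in characteristic $p$ the element $x^p$ lifts to cyclic homology in high degrees, where $\mathcal A$ behaves like $\mathbb CQ$ in weights below $2p$. This comparison is modelled on Block's theorem for filtered algebras [Bl]. The reduction of $\Gamma$ modulo $p$ need not be a resolution, so we must also bound its higher homology.

We use three standard facts. In them, $k$ is a commutative ring, and dg algebras are nonnegatively graded and free over $k$.

**(C1)** There is an exact sequence [L, Theorem 2.2.1]
$$HH_{j+2}\to HC_{j+2}\xrightarrow{\mathsf S}HC_j\to HH_{j+1}.$$
For $j=0$ the last map is induced by $\mathrm d$.

**(C2)** The cyclic homology of a graded path algebra with zero differential is the sum of $HC_*(S)$ and the groups $H_*(\mathbb Z/n,Z_n)$, $n\ge1$. Here $Z_n$ is the span of the closed paths of length $n$, and $\mathbb Z/n$ acts by $\tau$. This is [L, Theorem 3.1.6], read with Koszul signs and relative to the separable algebra $S$.

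**(C3)** A dg $G$–$G'$-bimodule that is perfect over $G'$ induces a $k$-linear map $HC_*(G)\to HC_*(G')$ [Ke1, Theorem 2.4]. These maps are compatible with restriction along homomorphisms into $G$, are additive in exact sequences, and change sign under shift. For a possibly nonunital homomorphism $f$, the bimodule $f(1)G'$ induces $f_*$.

*Proof of Theorem A.1.* Suppose that $x\neq x'$. Write $\mathcal A=H_0(\Gamma,\partial)$ as in Lemma 2.2.1, and choose $d\ge1$ with $M_i=0$ for $i\ge d$.

*Step 1: we express the conjugation by finitely many equations.* Let $\tilde\Gamma=\Gamma[t]$, where $t$ is central of degree $0$ and weight $1$, with differential $\tilde\partial=\sum t^j\partial_j$. The map $\gamma\mapsto t^{-\operatorname{wt}\gamma}\gamma$ identifies $(\Gamma,\partial)\otimes\mathbb C[t^{\pm1}]$ with $\tilde\Gamma[t^{-1}]$. Let $\tilde x,\tilde x'$ be the elements of weight one obtained from $x,x'$ by multiplying their constant terms by $t$.

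Lift $u$ to $e\Gamma_0e$. Then $x'u-ux$ is a boundary. Clearing powers of $t$, we obtain $\tilde u,\tilde r\in e\tilde\Gamma e$, with $\tilde u$ a power of $t$ times the image of $u$, such that
$$\tilde\partial\tilde r=\tilde x'\tilde u-\tilde u\tilde x .$$
Let $C=e\tilde\Gamma\oplus e\tilde\Gamma[1]$ be the cone of left multiplication by $\tilde u$. It is a perfect right dg module, with a closed endomorphism
$$Y=\begin{pmatrix}\tilde x'&\tilde r\\0&\tilde x\end{pmatrix}.$$
Since $u$ acts bijectively on $e\mathcal A$, the cofibrant module $C[t^{-1}]$ is acyclic, and hence contractible. Clearing powers of $t$ again gives an integer $c\ge1$ and an endomorphism $h$ of $C$, of degree one, whose differential is $t^c$.

*Step 2: we reduce modulo $p$.* Put $L=4cd$. Choose a finitely generated subring of $\mathbb C$ containing the coefficients of $\tilde\partial,\tilde x,\tilde x',\tilde u,\tilde r$ and $h$. Enlarge it by inverting:

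- a nonzero coefficient of $x-x'$;
- all primes up to $2c(2d+3)$;
- a nonzero minor of largest size in each of the finitely many matrices of $\partial_0$ in weights at most $L$.

Let $\kappa$ be its residue field at a maximal ideal. This is a finite field, of characteristic $p>2c(2d+3)$. From now on all the data are taken over $\kappa$. We still have $\tilde x\ne\tilde x'$. The dg algebra $\bar\Gamma=\tilde\Gamma/(t)$ has no homology of positive degree in weights at most $L$.

*Step 3: we bound the homology in all weights.* We claim that
$$H_j(\bar\Gamma)_{(w)}=0\qquad\text{for }j>dw/L.\tag{3}$$
This holds for $w\le L$. For $w>L$, every path of weight $w$ factors uniquely as $qyq'$, where $y$ is an arrow and $\operatorname{wt}q<L\le\operatorname{wt}(qy)$.

By minimality, $\partial_0y$ involves only arrows of weight less than $\operatorname{wt}y$. So we may filter $\bar\Gamma_{(w)}$ by $\operatorname{wt}y$. The associated graded complex is
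$$\bigoplus_{a<L\le a+b}\bar\Gamma_{(a)}\otimes_SM_{(b)}\otimes_S\bar\Gamma_{(w-a-b)},$$
with zero differential on $M$. By induction and the Künneth formula, its homology vanishes in degrees above $(d-1)+d(w-L)/L$. This proves (3).

The complex $X$ of Section 2.4 computes $HH_*(\bar\Gamma)$ in any characteristic. Filtering $X^1=M\otimes_{S^e}\bar\Gamma$ by the degree in $M$, we deduce that
$$HH_j(\bar\Gamma)_{(w)}=0\qquad\text{for }j>d+dw/L.\tag{4}$$

Put $m=d+\lceil p/(4c)\rceil$. Then
$$2m\ge d+\frac{2dp}{L},\qquad c(2m+1)\le\frac p2+c(2d+3)<p.\tag{5}$$

*Step 4: we compare with the path algebra.* Let $T=\kappa Q[t]$ be the degree zero part of $\tilde\Gamma$. Hochschild and cyclic homology of $\kappa[t]$-algebras will be taken over $\kappa[t]$. We claim that
$$HC_{2m}(T)_{(w)}\longrightarrow HC_{2m}(\tilde\Gamma)_{(w)}\quad\text{is bijective for }w<2p.\tag{6}$$

Fix $w<2p$. By (4), (5) and the filtration by powers of $t$, we have $HH_j(\tilde\Gamma)_{(w)}=0$ for $j>2m$. Also $HH_j(T)=0$ for $j\ge2$. By (C1), the maps $\mathsf S:HC_{j+2}\to HC_j$ are bijective in weight $w$ for both algebras whenever $j\ge2m$. It therefore suffices to prove (6) with $2m$ replaced by a very large even integer.

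Filter the cyclic complex of $\tilde\Gamma$ by internal degree. The part of internal degree zero is the cyclic complex of $T$. By (C2), the first page of the spectral sequence for the quotient consists of the homology of cyclic groups acting on closed paths that contain an arrow of positive degree.

Such an arrow has weight at least two. So if one of these paths contributes in weight $w$ and has stabiliser of order $s$, then $2s\le w<2p$. Thus $s$ is invertible in $\kappa$, and the higher group homology vanishes. The remaining terms have total degree at most $w$. The quotient complex is therefore exact in large degrees, and (6) follows.

*Step 5: we construct a cyclic class.* Regard $Y$ as a variable of weight one. In the polynomial ring $\kappa[Y]$ we have $\mathrm d(Y^p)=0$ in $HH_1$, and $HH_j=0$ for $j\ge2$. By (C1) there is a class $\xi\in HC_{2m}(\kappa[Y])$ of weight $p$ with
$$\mathsf S^m\xi=Y^p .$$

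Let $G=\kappa[t]\langle Y,h\rangle$ be the free dg algebra with $|Y|=0$, $|h|=1$ and differential $h\mapsto t^c$. By Step 1, $C$ is a $G$–$\tilde\Gamma$-bimodule.

Put $h'=t^{-c}h$. In the dg algebra $\kappa\langle Y,h'\rangle$ the identity is a boundary. So all its tensor powers are acyclic, and so is its cyclic bicomplex. A cycle representing $\xi$ is therefore the boundary of a chain of degree $2m+1$ in that bicomplex. Each term of this chain contains at most $2m+1$ letters $h'$. Clearing denominators gives
$$t^{c(2m+1)}\xi=0\quad\text{in }HC_{2m}(G).\tag{7}$$

*Step 6: we conclude.* Let $f,f':\kappa[t][Y]\to T$ be the $\kappa[t]$-linear homomorphisms sending $1$ to $e$, and $Y$ to $\tilde x$ and $\tilde x'$ respectively. As a $\kappa[t][Y]$–$\tilde\Gamma$-bimodule, $C$ contains the bimodule of $f'$, and the quotient is the shift of the bimodule of $f$. By (C3) and (7), the class
$$t^{c(2m+1)}(f'_*\xi-f_*\xi)\in HC_{2m}(T)$$
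maps to zero in $HC_{2m}(\tilde\Gamma)$. It has weight $p+c(2m+1)$, which is less than $2p$ by (5). So it is zero by (6). Applying $\mathsf S^m$ gives
$$t^{c(2m+1)}\big((\tilde x')^p-\tilde x^p\big)=0\quad\text{in }T/[T,T].$$

Finally, map $T$ to the commutative polynomial ring over $\kappa$ in $t$ and the loops at $e$, by killing all other vertices and arrows. In this domain we get $(\tilde x'-\tilde x)^p=0$. Hence $\tilde x'=\tilde x$, contradicting Step 2. ∎

**Remark A.2.** Suppose that $Q$ has one vertex. Theorem A.1 shows that two filtration-preserving automorphisms of $\mathcal A$ that differ by an inner automorphism are equal. So a PBW deformation of an Artin–Schelter regular algebra generated in degree one has a unique filtration-preserving Nakayama automorphism. This is proved in [SL, Section 2] when $A$ is a domain.
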